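\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Chains and injectivity of Lipschitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Lirola, Petitjean and Proch\'azka characterised the compact totally disconnected metric spaces on which every injective Lipschitz map has an injective linearisation. We give a short elementary proof of their theorem. It rests on a distance defined by finite chains in which short steps are free. A diagonal argument on such chains takes the place of the duality theory of little Lipschitz spaces, and adds a purely metric condition to the list of equivalences.
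\end{abstract}

\maketitle

\section{Introduction}

A Lipschitz map $f\colon M\to N$ preserving base points induces a bounded operator $\widehat f\colon\F(M)\to\F(N)$ between Lipschitz-free spaces, and this operator may have a kernel even when $f$ is one-to-one. Garc\'ia-Lirola, Petitjean and Proch\'azka \cite{GPP} call $M$ \emph{Lip-lin injective} if $\widehat f$ is injective for every $N$ and every injective $f$. Their main theorem \cite[Theorem~4.7]{GPP} gives four conditions on a compact space $M$, each equivalent to $M$ being Lip-lin injective and totally disconnected. One is that the space $s_0(M)$ of locally constant functions is weak$^*$-dense in $\Lip_0(M)$. Another is that $s_0(M)$ separates points uniformly.

The hard step goes from density, which carries no bound on Lipschitz constants, to uniform separation, which does. In \cite{GPP}, the theorem of Petunin and Plichko \cite{PP} is applied, as in \cite{Dalet}, to identify $\F(M)$ with the dual of the little Lipschitz space $\lip_0(M)$, and Mazur's theorem then shows that $s_0(M)$ is norm dense in $\lip_0(M)$. The other implications call twice on Kalton's criterion for a sublattice to be norming \cite[Proposition~3.4]{Kalton}, and on a separate approximation lemma for null subsets of $\R$. We refer to \cite[Chapter~4]{Weaver} and the survey \cite{Aliaga} for the theory behind these tools.

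In this note we prove the whole theorem (Theorem~\ref{t:main}) without any of them. We join two points by finite chains and pay only for the steps of length at least $\eps$. If the price tends to the distance between the points as $\eps\to0$, it is itself the required separating function. If not, we sort the paid steps by length and let them converge. This produces a non-zero element of $\F(M)$, written as an explicit series, which annihilates $s_0(M)$.

Several ingredients have earlier sources. Infima over paths, part of which is free of charge, were used together with compactness to build almost flat or locally flat functions by Bate \cite[Section~3]{Bate} and by Aliaga, Gartland, Petitjean and Proch\'azka \cite[Section~2]{AGPP}. Our distance is a discrete relative of the curve-flat pseudometric coming from \cite{AGPP}, and for fixed $\eps$ it is a metric quotient in the sense of \cite[Definition~1.22]{Weaver}. The series is modelled on the sum over the gaps of a fat Cantor set in \cite[Section~5]{GPP}. The short argument for $(i)\Rightarrow(v)$ below is that of \cite[Lemma~4.5]{GPP}, and testing $(v)$ on the identity into a smaller metric is the idea of \cite[Lemma~4.6]{GPP}. What is new is the sorting argument of Lemma~\ref{l:series} and the reduction of all the conditions to one chain distance.

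\subsection{Preliminaries}

All metric spaces are complete and have a base point $0$. We write $\Lip_0(M)$ for the space of real Lipschitz functions vanishing at $0$, normed by the Lipschitz constant $\|\cdot\|_L$. The space $\F(M)$ is the closed span in $\Lip_0(M)^*$ of the evaluations $\delta(x)$, and $\|\delta(x)-\delta(y)\|=d(x,y)$. Its dual is $\Lip_0(M)$, where bounded pointwise convergence implies weak$^*$ convergence. A real Lipschitz function on a subset of a metric space has a Lipschitz extension to the whole space (McShane). All of this can be found in \cite{Weaver}.

The operator $\widehat f$ is determined by $\langle h,\widehat f(\mu)\rangle=\langle h\circ f,\mu\rangle$ for $h\in\Lip_0(N)$. A subspace of $\Lip_0(M)$ is weak$^*$-dense exactly when it annihilates no non-zero element of $\F(M)$, so we have the following.

\begin{fact}\label{f:adjoint}
The operator $\widehat f$ is injective if and only if $\{h\circ f: h\in\Lip_0(N)\}$ is weak$^*$-dense in $\Lip_0(M)$.
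\end{fact}

A locally constant function $g$ on a compact metric space has finitely many level sets, at positive distance from each other. Hence $g$ is Lipschitz, and there is $r>0$ such that $g(u)=g(v)$ whenever $d(u,v)<r$. Recall also that a compact metric space is totally disconnected if and only if its clopen sets separate points \cite[Theorem~6.1.23]{Engelking}.

\medskip
\noindent\textbf{Notation.} With $\lambda$ denoting Lebesgue measure, we put
\begin{align*}
s_0(M)&=\{g\in\Lip_0(M): g\text{ is locally constant}\},\\
Z(M)&=\{g\in\Lip_0(M):\lambda(g(M))=0\}.
\end{align*}
A set $A\subset\Lip_0(M)$ \emph{separates points uniformly} if there is $C\geq1$ such that for all $x\neq y$ some $g\in A$ has $\|g\|_L\leq C$ and $|g(x)-g(y)|=d(x,y)$.

\section{The jump distance}

In this section $(M,d)$ is compact. A \emph{chain} from $x$ to $y$ is a finite sequence $x=z_0,z_1,\dots,z_m=y$ in $M$. Its \emph{steps} are the pairs $(z_{j-1},z_j)$, and the length of a step is $d(z_{j-1},z_j)$.

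\begin{definition}
For $\eps>0$, the \emph{$\eps$-cost} of a chain is the total length of its steps of length at least $\eps$. Let $d_\eps(x,y)$ be the infimum of the $\eps$-costs of all chains from $x$ to $y$. The \emph{jump distance} is $\rho(x,y)=\sup_{\eps>0}d_\eps(x,y)$.
\end{definition}

Chains can be reversed and concatenated, so $d_\eps$ and $\rho$ are pseudometrics. One-step chains show that $d_\eps\leq\rho\leq d$, and that $d_\eps(x,y)=0$ when $d(x,y)<\eps$. In particular,
\begin{equation}\label{e:flat}
\text{if $g$ is $1$-Lipschitz for $d_\eps$, then $g-g(0)\in s_0(M)$ and $\|g-g(0)\|_L\leq1$.}
\end{equation}
Being dominated by $d$, these pseudometrics are continuous on $M\times M$. As $\eps$ decreases to $0$, $d_\eps$ increases to $\rho$, and the convergence is uniform by Dini's theorem.

Let $\Lip_0(M,\rho)$ be the subspace of $\Lip_0(M)$ formed by the functions which are Lipschitz for $\rho$.

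\begin{lemma}\label{l:sandwich}
We have
\[
s_0(M)\subset Z(M)\subset\Lip_0(M,\rho)\subset\overline{s_0(M)}^{\,w^*}.
\]
Moreover, $|g(x)-g(y)|\leq\|g\|_L\,\rho(x,y)$ for all $g\in Z(M)$ and $x,y\in M$.
\end{lemma}

\begin{proof}
The first inclusion holds because functions in $s_0(M)$ have finite range.

Let $g\in Z(M)$ with $\|g\|_L\leq 1$, and let $A_\eps$ be the $\eps$-neighbourhood of $g(M)$ in $\R$. For any chain $(z_j)$ from $x$ to $y$, the closed intervals with endpoints $g(z_{j-1})$ and $g(z_j)$ cover the interval between $g(x)$ and $g(y)$. Those coming from steps shorter than $\eps$ lie in $A_\eps$, and the others have total length at most the $\eps$-cost. Thus
\[
|g(x)-g(y)|\leq\rho(x,y)+\lambda(A_\eps).
\]
Since $g(M)$ is compact and null, $\lambda(A_\eps)\to0$. This gives the stated inequality and the second inclusion.

Finally, let $g\in\Lip_0(M,\rho)$, scaled to be $1$-Lipschitz for $\rho$. McShane's formula
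\[
g_\eps(x)=\inf_{p\in M}\big(g(p)+d_\eps(x,p)\big)
\]
defines a function which is $1$-Lipschitz for $d_\eps$. Taking $p=x$ for the upper bound, and using $g(p)\geq g(x)-\rho(x,p)$ for the lower one, we get
\[
g-\|\rho-d_\eps\|_\infty\leq g_\eps\leq g.
\]
By \eqref{e:flat}, the functions $g_\eps-g_\eps(0)$ lie in the unit ball of $s_0(M)$. They converge to $g$ uniformly, hence weak$^*$.
\end{proof}

The next lemma contains the main idea.

\begin{lemma}\label{l:series}
Let $x,y\in M$ and $c>\rho(x,y)$. There are sequences $(u_i)$, $(v_i)$ in $M$ such that $\sum_i d(u_i,v_i)\leq c$ and
\[
g(y)-g(x)=\sum_{i=1}^\infty\big(g(v_i)-g(u_i)\big)\qquad\text{for every }g\in s_0(M).
\]
\end{lemma}

\begin{proof}
For each $n\in\N$, take a chain from $x$ to $y$ whose $\frac1n$-cost is at most $c$. List its steps of length at least $\frac1n$ from the longest to the shortest, with multiplicity, as $(u_1^n,v_1^n),(u_2^n,v_2^n),\dots$, and continue the list with copies of $(0,0)$. Then
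\[
\sum_{i=1}^\infty d(u_i^n,v_i^n)\leq c\qquad\text{and so}\qquad d(u_i^n,v_i^n)\leq\frac ci\quad\text{for all }i.
\]
By compactness and a diagonal argument, along a subsequence of $n$ we have $u_i^n\to u_i$ and $v_i^n\to v_i$ for every $i$. Both inequalities pass to the limit.

Given $g\in s_0(M)$, choose $r>0$ such that $g(u)=g(v)$ whenever $d(u,v)<r$, and an integer $k>c/r$. For $n>1/r$, every step of the $n$-th chain is shorter than $r$, except possibly the first $k$ on the list. Summing the increments of $g$ along the chain therefore gives
\[
g(y)-g(x)=\sum_{i=1}^k\big(g(v_i^n)-g(u_i^n)\big).
\]
Now let $n\to\infty$ along the subsequence, and note that $g(v_i)=g(u_i)$ for $i>k$, because $d(u_i,v_i)\leq c/i<r$.
\end{proof}

\section{Totally disconnected Lip-lin injective spaces}

Conditions $(i)$--$(v)$ below are those of \cite[Theorem~4.7]{GPP}. Condition $(vi)$ is the additional metric one.

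\begin{theorem}\label{t:main}
For a compact metric space $(M,d)$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $s_0(M)$ is weak$^*$-dense in $\Lip_0(M)$;
\item[$(ii)$] $Z(M)$ is weak$^*$-dense in $\Lip_0(M)$;
\item[$(iii)$] $s_0(M)$ separates points uniformly;
\item[$(iv)$] $Z(M)$ separates points uniformly;
\item[$(v)$] $M$ is Lip-lin injective and totally disconnected;
\item[$(vi)$] $\rho=d$.
\end{itemize}
In that case, $(iii)$ holds with every constant $C>1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:sandwich}, the sets $s_0(M)$, $Z(M)$ and $\Lip_0(M,\rho)$ have the same weak$^*$ closure. So $(i)\Leftrightarrow(ii)$, and both are equivalent to the weak$^*$-density of $\Lip_0(M,\rho)$.

\smallskip
$(i)\Rightarrow(vi)$. Let $c>\rho(x,y)$ and take $(u_i)$, $(v_i)$ from Lemma~\ref{l:series}. The series in
\[
\mu=\delta(y)-\delta(x)-\sum_{i=1}^\infty\big(\delta(v_i)-\delta(u_i)\big)
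\]
converges absolutely in $\F(M)$, and $\mu$ annihilates $s_0(M)$. Hence $\mu=0$, so that $d(x,y)\leq\sum_i d(u_i,v_i)\leq c$. It follows that $d\leq\rho$.

\smallskip
$(vi)\Rightarrow(iii)$. Given $C>1$ and $x\neq y$, choose $\eps$ with $d(x,y)\leq Cd_\eps(x,y)$. By \eqref{e:flat}, the function
\[
g=\frac{d(x,y)}{d_\eps(x,y)}\big(d_\eps(x,\cdot)-d_\eps(x,0)\big)
\]
belongs to $s_0(M)$ and has $\|g\|_L\leq C$. Also $g(y)-g(x)=d(x,y)$.

\smallskip
$(iii)\Rightarrow(iv)$. This is clear, as $s_0(M)\subset Z(M)$.

\smallskip
$(iv)\Rightarrow(i)$. The inequality in Lemma~\ref{l:sandwich} gives $d\leq C\rho$. Hence $\Lip_0(M,\rho)$ is all of $\Lip_0(M)$.

\smallskip
$(i)\Rightarrow(v)$. If $x\neq y$, some $g\in s_0(M)$ does not vanish on $\delta(x)-\delta(y)$. Its level sets are clopen, so $M$ is totally disconnected. Now let $f\colon M\to N$ be an injective Lipschitz map with $f(0)=0$. It is a homeomorphism onto the compact set $f(M)$. For $g\in s_0(M)$, the function $g\circ f^{-1}$ is thus locally constant on $f(M)$, hence Lipschitz, and it extends to some $h\in\Lip_0(N)$. Then $g=h\circ f$, and $\widehat f$ is injective by Fact~\ref{f:adjoint}.

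\smallskip
$(v)\Rightarrow(i)$. Clopen sets separate points, hence so does $s_0(M)\subset\Lip_0(M,\rho)$. Therefore $\rho$ is a metric, and the identity $(M,d)\to(M,\rho)$ is an injective $1$-Lipschitz map onto a compact metric space. Its linearisation is injective by $(v)$. By Fact~\ref{f:adjoint}, this means that $\Lip_0(M,\rho)$ is weak$^*$-dense.
\end{proof}

For example, if $M$ is compact and $\mathcal H^1(M)=0$, then the functions $d(x,\cdot)-d(x,0)$ belong to $Z(M)$ and witness $(iv)$. This recovers \cite[Corollary~4.9(a)]{GPP}: such a space is Lip-lin injective.

\section{Final remarks and open questions}

Question~2 of \cite{GPP} asks for a metric description of the compact Lip-lin injective spaces, and whether they must be totally disconnected, or at least totally path-disconnected. Condition $(vi)$ gives such a description among totally disconnected spaces. It also settles the point about paths, which \cite[Corollary~5.6]{GPP} treats for arcs of bounded turning. For this application only, we quote \cite[Lemma~4.2]{GPP}, by which every closed subset of a Lip-lin injective space is Lip-lin injective.

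\begin{proposition}
A Lip-lin injective space $M$ contains no arc.
\end{proposition}

\begin{proof}
Suppose that $\varphi\colon[0,1]\to M$ is continuous and injective, and put $x=\varphi(0)$, $y=\varphi(1)$. Using continuity, choose inductively intervals $(a_i,b_i)$ with dense union in $[0,1]$, with pairwise disjoint closures contained in $(0,1)$, and so short that
\[
c:=\sum_i d(\varphi(a_i),\varphi(b_i))<d(x,y).
\]
Let $T=[0,1]\setminus\bigcup_i(a_i,b_i)$. Then $K=\varphi(T)$ is compact and totally disconnected.

Given $\eps>0$, cut $[0,1]$ into finitely many closed intervals whose images have diameter less than $\eps$. In each interval meeting $T$, mark the least and the greatest point of $T$. The images of the marked points, taken in increasing order, form a chain in $K$ from $x$ to $y$. Each of its steps of length at least $\eps$ is one of the pairs $(\varphi(a_i),\varphi(b_i))$, and no pair occurs twice. So the jump distance of $K$ satisfies $\rho(x,y)\leq c<d(x,y)$. By Theorem~\ref{t:main}, $K$ is not Lip-lin injective, and neither is $M$.
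\end{proof}

Whether a compact Lip-lin injective space can contain a connected set with more than one point is not decided here.

\end{document}
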